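\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=3cm,right=3cm]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The density of hyperelliptic curves having an odd Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
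Poonen and Stoll expressed the proportion of hyperelliptic curves over $\Q$ with odd Jacobian in terms of local densities, which they estimated. We determine these densities exactly, for every genus and every prime. More generally, we show that the probability that a random hyperelliptic curve $y^2+hy=f$ over a non-archimedean local field has no point of odd degree is a rational function of the order of the residue field. This function depends only on the genus and is given by a finite recurrence, which we solve in genus $2$.
\end{abstract}

\section{Introduction}

Let $g\ge1$ and $n=2g+2$. A squarefree binary form $f$ of degree $n$ with integer coefficients defines a curve
\begin{equation}\label{curve}
y^2=f(x,z)=a_0x^n+a_1x^{n-1}z+\dots+a_nz^n
\end{equation}
of genus $g$. If the Tate--Shafarevich group of its Jacobian is finite, then its order is a square or twice a square, and the Jacobian is called \emph{even} or \emph{odd} accordingly. Poonen and Stoll \cite{PS} define these terms without assuming finiteness. They prove \cite[Section 8]{PS} that the Jacobian is odd exactly when there is an odd number of places $v$ at which the curve has no $\Q_v$-rational divisor of degree $g-1$. For odd $g$ there are no such places. For even $g$ they are the places at which the curve has no \emph{odd point}, by which we mean a point over an extension of $\Q_v$ of odd degree.

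Let $\Omega\subset\R^{n+1}$ be a bounded set of positive volume whose boundary has measure zero. We are interested in the limit
\[
\rho_{\rm glob}(g)=\lim_{H\to\infty}
\frac{\#\{f\in\Z^{n+1}\cap H\Omega \text{ squarefree} : \text{\eqref{curve} has odd Jacobian}\}}{\#(\Z^{n+1}\cap H\Omega)}.
\]
Write $\rho_p(g)$ for the probability that \eqref{curve} has no odd point over $\Q_p$, when the $a_i$ are independent and Haar distributed in $\Z_p$. Write $\rho_\infty(g)$ for the proportion of $\Omega$ occupied by negative definite forms. The following result is proved in \cite[Section 9]{PS} for the cube $\Omega=[-1,1]^{n+1}$, and the same sieve applies to any $\Omega$.

\begin{theorem}[Poonen--Stoll]\label{thm:glob}
If $g$ is even then $\rho_{\rm glob}(g)$ exists, and
\[ 1-2\rho_{\rm glob}(g)=\big(1-2\rho_\infty(g)\big)\prod_p\big(1-2\rho_p(g)\big). \]
\end{theorem}

Using estimates for the factors and numerical calculations, Poonen and Stoll found that $\rho_{\rm glob}(2)$ is about $13\%$ for the cube. As far as we know, no exact value of $\rho_p(g)$ has been found for any $g\ge2$. Our main result gives all of them. It is best stated for equations
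\begin{equation}\label{general}
y^2+h(x,z)y=f(x,z),
\end{equation}
where $h$ and $f$ are forms of degrees $g+1$ and $n$. Over a local field, such an equation is \emph{random} if its coefficients are independent and Haar distributed in the ring of integers.

\begin{theorem}\label{thm:main}
Let $g\ge1$, let $\Theta_0,\Theta_1\in\Q(q)$ be the rational functions given by the finite recurrence in Definition~\ref{def:rec}, and put
\[ R_g(q)=\frac{q-1}{q^{2n+2}-1}\Big(\tfrac12\,q^{n+1}\Theta_0(q)+\Theta_1(q)\Big). \]
\begin{enumerate}
\item[(i)] Over any non-archimedean local field with residue field of order $q$, a random equation \eqref{general} has no odd point with probability $R_g(q)$.
\item[(ii)] We have
\[ \rho_p(g)=\begin{cases} R_g(p)&\text{if $p$ is odd};\\ 2^{g+2}\big(R_g(2)-2^{-n-2}\Theta_0(2)\big)&\text{if } p=2.\end{cases} \]
\end{enumerate}
\end{theorem}

We do not evaluate $\rho_\infty(g)$ for the cube. If instead the forms are ordered by Mahler measure, then it is an explicit rational number (Proposition~\ref{prop:real}), and so every factor in Theorem~\ref{thm:glob} is known. In genus $2$ we obtain the following.

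\begin{corollary}\label{cor:two}
The function $R_2$ is given by the formulae in Appendix~\ref{app}. We have
\[ \rho_2(2)=\frac{77636926273}{3266369845200}
\quad\text{and}\quad
\rho_p(2)=\frac1{2p^3}-\frac1{2p^4}+\frac1{4p^5}-\frac3{4p^6}+O(p^{-7}). \]
When sextic forms are ordered by Mahler measure,
\[ \rho_{\rm glob}(2)=\frac12-\Big(\frac12-\frac{15043904}{128119761}\Big)\big(1-2\rho_2(2)\big)\prod_{p>2}\big(1-2R_2(p)\big)\approx0.1487. \]
\end{corollary}

For $g=1$ the curve has an odd point if and only if it has a rational point, and in this case Theorem~\ref{thm:main} over $\Q_p$ is due to Bhargava, Cremona and Fisher \cite{BCF}. They announce a rationality result for rational points in higher genus, when $p$ is large compared with $g$; see also \cite{BK} for superelliptic curves. To decide whether there is an odd point one must consider all extensions of odd degree together, including the wildly ramified ones. It is therefore perhaps surprising that no prime is exceptional in Theorem~\ref{thm:main}(i). For comparison, the rationality of the densities of splitting types of $p$-adic polynomials is proved in \cite{GWY} at the tame primes.

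We take from \cite{BCF} the use of \eqref{general} to treat $p=2$, and the initial division into cases according to how the reduced equation factors. As in \cite{BCF,BCFJK}, we arrive at linear relations between probabilities. To reach the ramified points we use iterated Newton polygons, an idea going back to MacLane \cite{M}. The main difficulty is that the search for an odd point splits into branches, which all depend on the same coefficients and need not be defined over the ground field. We show that a surjectivity condition, (S3) in Definition~\ref{def:state}, is preserved as the search proceeds. It makes the branches independent, and it is insensitive to wild ramification.

Section~\ref{sec:background} contains the facts we need about models of the projective line. The global statements are proved in Section~\ref{sec:global}. In Section~\ref{sec:count} we count reduced equations, and in Section~\ref{sec:rec} we set up the recurrence. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the calculations in genus $2$ are in Appendix~\ref{app}.

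\section{Background on models of the projective line}\label{sec:background}

Let $K$ be a non-archimedean local field with ring of integers $\OO$, uniformiser $\pi$ and residue field $k$. We write \eqref{general} as $F=y^2+hy-f$. A closed point $\xi\in\PP^1_K$ is \emph{odd} if its degree is odd, and $F$ is \emph{soluble at} $\xi$ if $F(\xi,y)$ has a root in $K(\xi)$. Thus $F$ has an odd point if and only if it is soluble at some odd $\xi$. A \emph{model} is a scheme obtained from $\PP^1_\OO$ by successively blowing up closed points.

\begin{definition}
A \emph{chart} $(A,s,t)$ is the local ring $A$ of a model at a closed point, together with generators $s,t$ of its maximal ideal, such that $\pi$ is a unit times $s^\nu$ with $\nu$ odd, and the residue field $\kappa$ of $A$ has odd degree over $k$. An odd $\xi$ \emph{lies in} the chart if it reduces to this closed point. Its \emph{slope} is then $v(t(\xi))/v(s(\xi))\in\Q_{>0}\cup\{\infty\}$, where $v$ is the normalised valuation on $K(\xi)$.
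\end{definition}

Since $v(\pi)$ is odd, so is $v(s(\xi))$. In particular, finite slopes have odd denominator. In a chart we dehomogenise $F$ with respect to one of $x,z$ that does not vanish at the closed point, and we keep this choice after blowing up. A \emph{coordinate} is the resulting variable $y$, or a translate of it by an element of $A[1/s]$.

We recall the standard description of a weighted blow-up. Let $\lambda=a/e>0$ be in lowest terms. There is a valuation $w$ on $A[1/s]$ for which the elements with $w\ge r$ are the $A$-linear combinations of the $s^it^b$ with $i\in\Z$, $b\ge0$ and $i+b\lambda\ge r$. Its graded ring is $\Gamma=\kappa[S^{\pm1},T]$. Choose integers $a',e'$ with $ee'-aa'=1$, and put
\[ s_1=s^{e'}t^{-a'},\qquad X=t^e/s^a,\qquad A_1=A[s_1,X^{\pm1}]. \]
Then $s=s_1^eX^{a'}$, $t=s_1^aX^{e'}$, $A_1/(s_1)=\kappa[X^{\pm1}]$ and $\ord_{s_1}=ew$. The local rings of $A_1$ at the closed points of $s_1=0$ occur on the model obtained by blowing up according to Euclid's algorithm for $(a,e)$.

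Suppose $e$ is odd. Then each monic irreducible $P\in\kappa[X]$ of odd degree, with $P\ne X$, gives a chart $(A_P,s_1,t_P)$. Here $t_P$ is a lift of $P$, and $\nu$ is replaced by $e\nu$. The odd points of slope $\lambda$ in $A$ are those lying in one of the $A_P$.

\begin{lemma}\label{lem:lift}
Let $e$ be odd. Suppose that $s_1^{-2i}F(s_1^iZ)$ belongs to $A_1[Z]$ for some $i$, and that its reduction mod $s_1$ is geometrically irreducible or has two distinct roots in $\kappa[X^{\pm1}]$. Then $F$ has an odd point. The same is true if $F$ mod $\pi$ is geometrically irreducible or has two distinct factors over $k$.
\end{lemma}
\begin{proof}
By the Weil bound, the reduced curve has a smooth closed point of odd degree over $\kappa$. The local ring $B$ of the surface $s_1^{-2i}F(s_1^iZ)=0$ at this point has dimension $2$, and $B/(s_1)$ is a discrete valuation ring. So $B$ is regular, with parameters $s_1,\tau$ say. The completion of $B/(\tau)$ is a discrete valuation ring over $\OO$ with ramification index $e\nu$ and odd residue degree. Its field of fractions is an odd degree extension of $K$ over which the curve has a point. The last statement is proved in the same way, with $\pi$ in place of $s_1$.
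\end{proof}

The next definition describes a vertex of a Newton polygon, in a form that is valid in residue characteristic $2$.

\begin{definition}\label{def:corner}
Let $N=(A,s,t,y,\lambda,m,j)$ consist of a chart, a coordinate, a rational number $\lambda\ge0$, and integers $m\ge0$ and $j$. A \emph{monomial} is an element $s^it^by^c$ of $M=A[1/s]\oplus A[1/s]y$, with $i\in\Z$, $b\ge0$ and $c\in\{0,1\}$. Its \emph{width} and \emph{level} are
\[ b+\frac{cm}2\qquad\text{and}\qquad\frac1\nu\Big(i+b\lambda-\Big(1-\frac c2\Big)(j+m\lambda)\Big). \]
It is \emph{inner} if its width is less than $m$, and \emph{outer} otherwise.

We say that $F$ has a \emph{corner} at $N$ if $F-y^2$ is an $A$-linear combination of monomials of positive level and outer monomials of level $0$. The \emph{corner monomials} are those of level $0$ and width $m$, namely $s^jt^m$ and, if $m$ and $j$ are even, $s^{j/2}t^{m/2}y$. Let $-\phi$ and $\eta$ be the images of their coefficients in $\kappa$. The corner is
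\begin{itemize}
\item \emph{split} if $m$ is odd and $\phi\ne0$, or if $m,j$ are even and $Z^2+\eta Z-\phi$ has distinct roots in $\kappa$;
\item \emph{inert} if $m$ is even, $j$ is odd and $\phi\ne0$, or if $m,j$ are even and $Z^2+\eta Z-\phi$ is irreducible over $\kappa$.
\end{itemize}
\end{definition}

If $\lambda$ is replaced by $\lambda'$, with the other data fixed, then the level of a monomial increases by
\begin{equation}\label{shift}
(\lambda'-\lambda)(\text{width}-m)/\nu.
\end{equation}

\begin{lemma}\label{lem:corner}
Suppose that $F$ has a corner at $N$.
\begin{enumerate}
\item[(i)] If the corner is split then $F$ has an odd point.
\item[(ii)] Suppose the corner is inert, and let $\xi$ be an odd point in the chart of slope $\lambda'>\lambda$. Assume either that $m=0$, or that $\lambda'$ is finite and all the monomials in the expression for $F-y^2$, other than the corner monomials, have positive level at $\lambda'$. Then $F$ is not soluble at $\xi$.
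\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $\lambda'=a/e$ slightly larger than $\lambda$, with $e$ odd and $ej+am=2i$ even. By \eqref{shift}, all the monomials that occur, other than the corner monomials, have positive level at $\lambda'$. If $m$ is even, the reduction of $s_1^{-2i}F(s_1^iZ)$ therefore has distinct roots. If $m$ is odd, it is $Z^2-\phi X^{ja'+me'}$. This is geometrically irreducible since $ja'+me'\equiv aa'+ee'\equiv1\pmod2$. In both cases Lemma~\ref{lem:lift} applies.

(ii) The valuation of $f(\xi)$ is that of $s^jt^m$, which is congruent to $j$ mod $2$, and $2v(h(\xi))\ge v(f(\xi))$. A root $y$ would have $2v(y)=v(f(\xi))$, so $j$ would be even. Then $y/(s^{j/2}t^{m/2})$ would reduce to a root of $Z^2+\eta Z-\phi$ in an odd degree extension of $\kappa$, which is impossible.
\end{proof}

\section{Global densities}\label{sec:global}

We first indicate why Theorem~\ref{thm:glob} holds for a general region $\Omega$, and then compute the real factor for the Mahler measure.

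\begin{proof}[Proof of Theorem~\ref{thm:glob}]
Outside a set of measure zero, the existence of an odd point is a locally constant condition on $f\in\Z_p^{n+1}$; this follows from the proofs in Section~\ref{sec:proof}. The sign $(-1)^{\#\{v\,:\,\text{no odd point over }\Q_v\}}$, with $v$ restricted to a finite set of places, therefore has mean value $\prod_v(1-2\rho_v(g))$. It remains to show that the large primes are negligible.

If $p$ is odd and there is no odd point over $\Q_p$, then $f$ mod $p$ is a square over $\overline\F_p$, by Lemma~\ref{lem:lift}. The squares have codimension $g+1\ge2$, so two coprime polynomials in $\Z[a_0,\dots,a_n]$ vanish on them. By Ekedahl's sieve \cite[Lemma 21]{PS}, the integer points at which two coprime polynomials have a common prime factor $p>p_0$ have upper density tending to $0$ as $p_0\to\infty$. Since $\Omega$ is contained in a cube, this is enough.
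\end{proof}

The \emph{Mahler measure} of $a_0\prod(x-\theta_iz)$ is $|a_0|\prod\max(1,|\theta_i|)$. Chern and Vaaler \cite{CV} showed that the real forms of degree $n$ and Mahler measure at most $1$ form a bounded star body of volume
\[ V_n=2^{n+1}(n+1)^g\prod_{i=1}^g\frac{(2i)^{n-2i}}{(2i+1)^{n+1-2i}}. \]
The next calculation is an instance of Sinclair's Pfaffian method \cite{S}.

\begin{proposition}\label{prop:real}
If $\Omega$ is this star body then
\[ \rho_\infty(g)=\frac{\det(J_{2i,2j+1})_{0\le i,j\le g}}{(n+1)V_n},
\qquad\text{where}\qquad J_{a,b}=\frac{16(n+1)}{(b-a)(a+b+2)(2n-a-b)}. \]
\end{proposition}
\begin{proof}
Integrating over $a_0$ shows that the negative definite forms in $\Omega$ have volume $I/(n+1)$, where $I$ is the integral of the $-(n+1)$th power of the Mahler measure over the monic polynomials with no real root. We change variables to the roots $\theta_0,\dots,\theta_g$ in the upper half plane. This map has degree $(g+1)!$, and its Jacobian is $2^{g+1}$ times the absolute value of the Vandermonde determinant of $\overline\theta_0,\theta_0,\dots,\overline\theta_g,\theta_g$. By de Bruijn's formula \cite{dB}, $I$ is the Pfaffian of the matrix with entries
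\[ 4\int_0^\infty\!\!\int_0^\pi \frac{r^{a+b+1}\sin((b-a)\vartheta)}{\max(1,r)^{2n+2}}\,d\vartheta\,dr\qquad(0\le a,b<n). \]
This entry is $0$ if $b-a$ is even and $J_{a,b}$ if $b-a$ is odd. So the Pfaffian is the stated determinant.
\end{proof}

For $g=2$ we obtain
\[ \rho_\infty(2)=\frac{30375}{8}\det\begin{pmatrix}1/33&1/135&1/245\\-1/45&1/49&1/135\\-1/147&-1/45&1/33\end{pmatrix}=\frac{15043904}{128119761}. \]
Together with Theorems~\ref{thm:glob} and~\ref{thm:main} and Appendix~\ref{app}, this gives Corollary~\ref{cor:two}.

\begin{remark}
The first few local densities in genus $2$ are, to six decimal places,
\[ \begin{array}{c|cccc} p&2&3&5&7\\ \hline \rho_p(2)&0.023769&0.012776&0.003245&0.001259\end{array} \]
and $\prod_p(1-2\rho_p(2))\approx0.91823$.
\end{remark}

\section{Counting equations over $\F_q$}\label{sec:count}

In this section $\kappa=\F_q$, and random elements of $\kappa$ are independent and uniformly distributed.

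\begin{lemma}\label{lem:forms}
Let $\overline F=y^2+hy-f$ be a random equation over $\kappa$, and fix $\theta\in\F_{q^2}\setminus\F_q$.
\begin{enumerate}
\item[(i)] With probability $q^{-n-1}$ we have $\overline F=(y-U)^2$ for a form $U$ over $\kappa$.
\item[(ii)] Let $D$ be an effective divisor of degree $g+1$ on $\PP^1_\kappa$. With probability $\frac12(q-1)q^{-n-1}$ we have $\overline F=(y-U-\theta B)(y-U-\overline\theta B)$ for forms $U,B$ over $\kappa$, where $B$ has divisor $D$.
\end{enumerate}
In all other cases $\overline F$ is geometrically irreducible or has two distinct factors over $\kappa$.
\end{lemma}
\begin{proof}
If $\overline F$ factors over $\overline\kappa$, its factors are either defined over $\kappa$ or conjugate over $\F_{q^2}$. There are $q^{g+2}q^{n+1}$ equations, $q^{g+2}$ forms $U$, and $q-1$ forms $B$ with divisor $D$. Each equation in (ii) arises from two pairs $(U,B)$.
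\end{proof}

We now count the equations attached to an edge of a Newton polygon. Fix an even integer $m\ge2$, an integer $j$, and $a/e>0$ in lowest terms. Put $L=\lfloor m/e\rfloor$, $X=T^e/S^a$ and $\mu_l=S^{j+al}T^{m-el}$. Consider
\begin{equation}\label{edge}
\overline F=Y^2+\Big(\sideset{}{'}\sum_{l=0}^L\eta_l\sqrt{\mu_l}\Big)Y-\sum_{l=0}^L\phi_l\mu_l,
\end{equation}
where the dash restricts the sum to those $l$ for which both exponents in $\mu_l$ are even. We call such an index $l$ \emph{inert} or \emph{split} if $Z^2+\eta_lZ-\phi_l$ is irreducible over $\kappa$ or has distinct roots in $\kappa$, respectively. Any other index $l$ is called \emph{inert} if $\phi_l\ne0$. The coefficients with $l=0$ are fixed, with $0$ inert, and the remaining coefficients are random. A \emph{translation} is a substitution $Y\mapsto Y+\sum'_{l\ge1}u_l\sqrt{\mu_l}$ with $u_l\in\kappa$.

\begin{definition}
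A polynomial $\Psi\in\kappa[X]$ is \emph{$j$-admissible} if it is monic, $\Psi(0)\ne0$, and either $j$ is odd or $\Psi$ is the square of a monic polynomial.
\end{definition}

\begin{lemma}\label{lem:odd}
Let $e$ be odd.
\begin{enumerate}
\item[(i)] If $j$ is odd then $\overline F=Y^2-\phi_0\mu_d\Psi(X)$.
\item[(ii)] If $j$ is even then either $\overline F/\mu_0$ is geometrically irreducible as a polynomial in $Y/\sqrt{\mu_0}$ and $X^{-1}$, or $\overline F$ is a translate of $Y^2+\eta_0\sqrt{\mu_d\Psi(X)}\,Y-\phi_0\mu_d\Psi(X)$.
\end{enumerate}
In both cases $\Psi$ is a uniquely determined $j$-admissible polynomial of degree $d\le L$, and each such polynomial occurs with probability $q^{-L}$.
\end{lemma}
\begin{proof}
(i) The dashed sum is empty, and we take $d$ to be the largest index with $\phi_d\ne0$.

(ii) The dashed sum is over even $l$. With $Z=Y/\sqrt{\mu_0}$ and $W=X^{-1}$, the polynomial $\overline F/\mu_0$ is $Z^2+\eta(W)Z-\phi(W)$. Here $\eta$ and $\phi$ have degrees at most $\lfloor L/2\rfloor$ and $L$, and have fixed constant terms. There are $q^{\lfloor L/2\rfloor+L}$ possibilities.

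Let $\theta$ be a root of $Z^2+\eta_0Z-\phi_0$. If $\overline F/\mu_0$ factors over $\overline\kappa$, then its roots are conjugate polynomials over $\F_{q^2}$ of degree at most $\lfloor L/2\rfloor$. Exactly one of them has the form $U+\theta B$ with $U,B\in\kappa[W]$, $U(0)=0$ and $B(0)=1$. Every such pair occurs, and for each $B$ there are $q^{\lfloor L/2\rfloor}$ choices of $U$. We remove $U$ by a translation, and define $\Psi$ by $B(W)^2=W^d\Psi(X)$ with $d=2\deg B$.
\end{proof}

\begin{lemma}\label{lem:even}
Let $e$ be even. We can choose a translation, after which all coefficients with $l>d$ vanish and $d$ is inert or split. The probability that we reach a given $d$, and that it is inert, is $q^{-L}b_j(d)$, where
\[ b_j(d)=\begin{cases}1&\text{if }d=0;\\ q^d-q^{d-1}&\text{if $d\ge1$ and $j+d$ is odd};\\ \frac12(q^d-q^{d-1})&\text{if $d\ge1$ and $j+d$ is even}.\end{cases} \]
\end{lemma}
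\begin{proof}
The dashed sum is over $l\equiv j\pmod2$. We examine $l=L,L-1,\dots,1$ in turn, stopping at the first index that is inert or split. If $j+l$ is odd then $l$ is inert with probability $1-1/q$, and otherwise $\phi_l=0$. If $j+l$ is even then $l$ is inert or split with probability $\frac12(1-1/q)$ each. Otherwise $Z^2+\eta_lZ-\phi_l$ has a double root $u\in\kappa$, and translating by $u\sqrt{\mu_l}$ makes $\eta_l=\phi_l=0$.

The only other effect of this translation is to subtract $u\eta_{l'}$ from $\phi_{(l+l')/2}$ for $l'<l$ in the dashed sum. So the coefficients with index $0$ are unchanged, and those not yet examined remain independent and uniform. Each index is passed with probability $1/q$, and the formula follows.
\end{proof}

\section{The recurrence relations}\label{sec:rec}

Let $\mathcal F$ be the set of non-negative rational numbers with denominator at most $n$. We will see that the quantity $\delta_j(m,\lambda)$ defined below is the probability that an inert corner leads to no odd point of slope greater than $\lambda$.

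\begin{definition}\label{def:rec}
We define rational functions $\delta_j(m,\lambda)=\delta_j(m,\lambda;q)$ for $j\in\Z/2\Z$, $0\le m\le n$ and $\lambda\in\mathcal F$. Let $I_i\in\Q[q]$ be the number of monic irreducible polynomials $P\ne X$ of degree $i$ over $\F_q$. Working modulo $z^{n+1}$, put
\begin{gather*}
G_j(z;q)=\sum_m\delta_j(m,0;q)z^m,\qquad E_0(z)=\frac1{1-z^2},\qquad E_1(z)=\frac1{1-z},\\
C_j(z)=\sum_dc_j(d)z^d=\prod_{i\text{ odd}}G_j(z^i;q^i)^{I_i}\prod_{i\text{ even}}E_j(z^i)^{I_i}.
\end{gather*}
We require that $\delta_j(0,\lambda)=1$, that $\delta_j(m,\lambda)=0$ for odd $m$, and that $\delta_j(m,\lambda+1)=\delta_j(m,\lambda)$. For even $m\ge2$, and consecutive elements $\lambda<\lambda'=a/e$ of $\mathcal F$, we require that
\begin{equation}\label{rec}
\delta_j(m,\lambda)=q^{-\lfloor m/e\rfloor}\sum_{d=0}^{\lfloor m/e\rfloor}\delta_{j+ad}(m-ed,\lambda')\cdot
\begin{cases}c_j(d)&\text{if $e$ is odd};\\ b_j(d)&\text{if $e$ is even}.\end{cases}
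\end{equation}
Finally, $\Theta_j$ is the coefficient of $z^n$ in $C_j(z)G_j(z;q)^2$.
\end{definition}

\begin{proposition}\label{prop:solve}
These relations have a unique solution in $\Q(q)$. Its finite poles are at $0$ or at roots of unity.
\end{proposition}
\begin{proof}
Replacing $a$ by $a+e$ does not change \eqref{rec}, since the terms with $ed$ odd vanish. So we need only consider $0<\lambda'\le1$. We use induction on $m$.

If $\lambda'<1$ then \eqref{rec} expresses $\delta_j(m,\lambda)$ as $q^{-\lfloor m/e\rfloor}\delta_j(m,\lambda')$ plus known terms. If $\lambda'=1$ then $\delta_j(m,0)$ occurs once in the term $d=0$, and $q-1$ times in the term $d=m$. The sum of $\lfloor m/e\rfloor$ over all $a/e\in(0,1]$ counts the pairs of integers $1\le a_1\le e_1\le m$, and so equals $m(m+1)/2$. Hence
\[ \delta_j(m,0)=q^{1-m(m+1)/2}\delta_j(m,0)+\text{known terms}. \]
Since $m\ge2$ this determines $\delta_j(m,0)$, and then all the $\delta_j(m,\lambda)$.
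\end{proof}

When $q$ is a prime power, unique factorisation gives
\begin{equation}\label{cj}
c_j(d)=\sum_\Psi\prod_{\deg P\text{ odd}}\delta_j(\ord_P\Psi,0;q^{\deg P}),
\end{equation}
where $\Psi$ runs over the $j$-admissible polynomials of degree $d$. The two extra factors $G_j$ in the definition of $\Theta_j$ account for the points $0$ and $\infty$. Thus $\Theta_1$ is the analogous sum over all effective divisors of degree $n$ on $\PP^1_{\F_q}$, and $\Theta_0$ is the analogous sum over those of the form $2D$.

\section{Newton polygons and recursion}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. Let $q=|k|$. The equations over $\OO$ form a coset $y^2+\mathcal L$, where $\mathcal L$ is the $\OO$-module of all $hy-f$. We subdivide this coset repeatedly, keeping track of where an odd point might still be found.

A \emph{node} is a tuple $N$ as in Definition~\ref{def:corner}, with $\lambda\in\mathcal F$ and $m\ge2$ even. Its \emph{size} is $m\nu[\kappa:k]$, and its \emph{points} are the odd points in its chart of slope greater than $\lambda$. Let $M_N^{\ge r}$ and $M_N^{>r}$ be the $A$-submodules of $M$ generated by the monomials of level at least $r$ and greater than $r$. Let $Q_N^r$ be the quotient of $M_N^{\ge r}/M_N^{>r}$ by the submodule generated by the outer monomials of level $r$. We regard $\mathcal L$ as a submodule of each $M$.

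\begin{definition}\label{def:state}
A \emph{state} consists of a set of equations $\mathcal C$ that is a coset of an $\OO$-submodule $\Lambda\subset\mathcal L$ of finite index, and a set of nodes of total size at most $n$, satisfying the following conditions.
\begin{enumerate}
\item[(S1)] For each node $N$, every $F\in\mathcal C$ has an inert corner at $N$, and $\Lambda\subset M_N^{>0}$.
\item[(S2)] If $F\in\mathcal C$ has an odd point, then it is soluble at a point of some node.
\item[(S3)] For each $r>0$ the map $\Lambda\cap\bigcap_NM_N^{\ge r}\to\bigoplus_NQ_N^r$ is surjective.
\end{enumerate}
The \emph{value} of the state is the product of $\delta_j(m,\lambda;|\kappa|)$ over its nodes.
\end{definition}

Fix a state and one of its nodes $N=(A,s,t,y,\lambda,m,j)$. Let $\lambda'=a/e$ be the successor of $\lambda$ in $\mathcal F$, and let $N'$ be $N$ with $\lambda$ replaced by $\lambda'$. The graded module of the filtration $M_{N'}^{\ge r}$ is $\Gamma\oplus\Gamma Y$. The inner monomials span the graded subspace
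\[ V=\{\Phi_0+\Phi_1Y:\deg_T\Phi_0<m,\ \deg_T\Phi_1<m/2\}, \]
and we write $V^r$ for its part of level $r$.

\begin{lemma}\label{lem:approx}
\begin{enumerate}
\item[(i)] Let $r>0$ and $\gamma\in M_N^{\ge r}$. There exists $G\in\Lambda$ with $G-\gamma\in M_{N'}^{\ge r}$ such that, at every other node $\widehat N$, the element $G$ belongs to $M_{\widehat N}^{\ge r}$ and has a prescribed image in $Q_{\widehat N}^r$.
\item[(ii)] Let $r\ge0$. Every element of $V^r$ is the class of some $G\in\Lambda\cap M_{N'}^{\ge r}$ that belongs to $M_{\widehat N}^{>r}$ for every other node $\widehat N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By (S3) there is a $G$ with the prescribed images, and with the same image as $\gamma$ in $Q_N^r$. Then $G-\gamma$ is a combination of outer monomials of level $r$, plus an element of $M_N^{\ge r_1}$, where $r_1$ is the next level after $r$. We apply (S3) at level $r_1$ to this error term and subtract the result from $G$. The images at level $r$ are not affected.

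The levels form a discrete set. So after finitely many such corrections, $G-\gamma$ is a combination of outer monomials of level at least $r$ and monomials of level at least $r+m$. By \eqref{shift} these all belong to $M_{N'}^{\ge r}$.

(ii) It suffices to treat $\gamma=\alpha\mu$, where $\alpha\in A$ and $\mu$ is an inner monomial of level $r$ at $N'$. By \eqref{shift} its level $\tilde r$ at $N$ is greater than $r$. Now apply (i) at level $\tilde r$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $\Lambda'=\Lambda\cap M_{N'}^{>0}$. Then $\Lambda/\Lambda'\cong V^0$, and the cosets of $\Lambda'$ in $\mathcal C$ may be divided into two kinds. In a coset of the first kind every equation has an odd point. A coset of the second kind becomes a state when $N$ is replaced by suitable new nodes. If the cosets of the first kind are given the value $0$, then the average value of the cosets is the value of the original state.
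\end{proposition}
\begin{proof}
\emph{The initial form.} The level of an inner monomial $s^it^by^c$ is a decreasing function of the slope. It vanishes at $(i-j)/(m-b)$ if $c=0$, and at $(2i-j)/(m-2b)$ if $c=1$. These numbers have denominator at most $n$. So an inner monomial of positive level at $\lambda$ has non-negative level at $\lambda'$. The levels of outer monomials do not decrease, and they increase if the width exceeds $m$.

It follows from (S1) that $\Lambda\subset M_{N'}^{\ge0}$, and that taking classes of level $0$ gives a homomorphism $\Lambda\to V^0$. It has kernel $\Lambda'$, and is surjective by Lemma~\ref{lem:approx}(ii). Likewise the initial form $\overline F$ at $N'$ of any $F\in\mathcal C$ is the sum of $Y^2$, the corner terms, and an element of $V^0$. Thus $\overline F$ is constant on the cosets of $\Lambda'$, and is distributed exactly as in \eqref{edge}. The same observations, with Lemma~\ref{lem:corner}(ii), show that $F$ is not soluble at any odd point of slope strictly between $\lambda$ and $\lambda'$.

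\emph{The new nodes.} Fix a coset of $\Lambda'$, and apply Lemma~\ref{lem:odd} or~\ref{lem:even} to $\overline F$. In the geometrically irreducible case of Lemma~\ref{lem:odd}(ii) the coset is of the first kind, by Lemma~\ref{lem:lift}. Otherwise we lift the translation to a new coordinate $\tilde y$, with initial form $\widetilde Y$. This does not change the filtration $M_{N'}^{\ge r}$. Every $F$ in the coset now has a corner at
\[ N_0=(A,s,t,\tilde y,\lambda',m-ed,j+ad). \]
If $e$ is odd then, for each $P\ne X$ of odd degree, it also has a corner at
\[ N_P=(A_P,s_1,t_P,\tilde y,0,\ord_P\Psi,ej+am). \]
The level filtrations of $N_0$ and $N_P$ both restrict to that of $N'$. Indeed $(j+ad)+(m-ed)\lambda'=j+m\lambda'$, while for $N_P$ the valuation, the number $j+m\lambda'$ and $\nu$ are all multiplied by $e$.

Each of these corners is split or inert. This is immediate except in Lemma~\ref{lem:odd}(i), where we note that $ej+am$ is odd, and that $j+ad$ is odd whenever $m-ed$ is even. If some corner is split, the coset is of the first kind by Lemma~\ref{lem:corner}(i). Otherwise we replace $N$ by $N_0$ and the $N_P$, omitting those whose $m$-entry is $0$. The total size does not increase, since $\sum_P\deg P\cdot\ord_P\Psi\le d$. Condition (S1) is clear. An odd point of slope $\lambda'$ exists only if $e$ is odd, and it then lies in some $A_P$. So (S2) follows on applying Lemma~\ref{lem:corner}(ii) to the omitted corners.

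\emph{Surjectivity.} Put $\Delta_0=T^{(m-ed)/2}$ and $\Delta_P=P(T^e/S^a)^{(\ord_P\Psi)/2}$. These are homogeneous, pairwise comaximal elements of $\Gamma$. The graded ring of $A_P[1/s_1]$ is the localisation of $\Gamma$ obtained by inverting $T$ and the polynomials in $X$ prime to $P$. Hence for each new node $N_*$, the module $Q_{N_*}^r$ is the part of level $r$ in
$\Gamma/(\Delta_*^2)\oplus(\Gamma/(\Delta_*))\widetilde Y$.
By the Chinese remainder theorem, the direct sum of these modules is the part of level $r$ in
\begin{equation}\label{crt}
\Gamma/(\Delta^2)\oplus\big(\Gamma/(\Delta)\big)\widetilde Y,\qquad\text{where }\Delta=\prod\Delta_*.
\end{equation}
Up to a unit, $\Delta$ is a monic polynomial in $T$ of degree at most $m/2$. Moreover $V$ is unchanged if $Y$ is replaced by $\widetilde Y$, because $\deg_T(Y-\widetilde Y)<m/2$. Division with remainder therefore shows that $V$ maps onto \eqref{crt}, level by level.

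Now let $r>0$, and prescribe an element of $Q^r$ at each node of the new collection. Lemma~\ref{lem:approx}(i) with $\gamma=0$ gives an element of $\Lambda\cap M_{N'}^{\ge r}\subset\Lambda'$ with the required images at the old nodes. By Lemma~\ref{lem:approx}(ii) we can then correct its images at the new nodes without changing those at the old ones. This proves (S3).

\emph{The value.} By Lemmas~\ref{lem:odd} and~\ref{lem:even} and equation \eqref{cj}, the average contribution of the new nodes is the right hand side of \eqref{rec}, evaluated at $|\kappa|$. Here a corner with odd $m$-entry correctly contributes $0$, and an omitted corner contributes $1$. The average is therefore $\delta_j(m,\lambda;|\kappa|)$.
\end{proof}

\begin{proposition}\label{prop:value}
For any state, the probability that a random $F\in\mathcal C$ has no odd point is the value of the state.
\end{proposition}
\begin{proof}
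We apply Proposition~\ref{prop:step} repeatedly to the coset containing $F$, choosing the nodes by any fixed rule. We stop on reaching a coset of the first kind or a state with no nodes. In the first case the value is $0$ and $F$ has an odd point. In the second case the value is $1$ and, by (S2), $F$ has none. The expected value is preserved at each step, and only finitely many values can occur. So it is enough to show that we stop with probability $1$.

Call a step \emph{integral} if $\lambda'$ is an integer. At an integral step, the coset on which $\phi_1=1$ and all the other random coefficients in \eqref{edge} vanish is of the first kind. Its conditional probability is $|\kappa|^{-3m/2}$ or more, and hence at least $q^{-2n}$.

At any other step, each new node either has a larger $\nu$, or has the same chart with $\lambda$ moved to the next element of $\mathcal F$ without reaching an integer. Since $\nu\le n$ and there are never more than $n$ nodes, the number of consecutive non-integral steps is bounded in terms of $n$. A process that never stops must therefore survive infinitely many integral steps, and this has probability $0$.
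\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $\rho$ be the required probability. We apply Lemma~\ref{lem:forms} to $F$ mod $\pi$. By Lemma~\ref{lem:lift} only cases (i) and (ii) of that lemma contribute. Translating $y$ by a lift of $U$ preserves $\mathcal L$ and Haar measure, so we may suppose $U=0$. Each closed point $P\in\PP^1_k$ of odd degree gives a chart $(A_P,\pi,t_P)$ on $\PP^1_\OO$, and every odd point of $\PP^1_K$ lies in one of these charts.

In case (ii), $F$ is random in a coset of $\Lambda=\pi\mathcal L$. At each $P$ it has an inert corner with $(\lambda,m,j)=(0,m_P,0)$, where $m_P=2\ord_PD$. We take those with $m_P>0$ as nodes. Since $\sum m_P\deg P\le n$, the forms of degrees $n$ and $n/2$ over $k$ map onto $\bigoplus A_P/(\pi,t_P^{m_P})$ and $\bigoplus A_P/(\pi,t_P^{m_P/2})$ respectively. This is (S3), and (S2) holds by Lemma~\ref{lem:corner}(ii). So we have a state. By Proposition~\ref{prop:value} the total contribution of case (ii) is $\frac12(q-1)q^{-n-1}\Theta_0$.

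In case (i), $h/\pi$ and $f/\pi$ are random forms over $\OO$. Let $D$ be an effective divisor of degree $n$. With probability $(q-1)q^{-n-1}$ the reduction of $f/\pi$ is non-zero and has divisor $D$. Fixing this reduction gives a coset of the module $\Lambda$ of all $\pi h_1y-\pi^2f_1$. At each $P$ there is a corner with $(\lambda,m,j)=(0,\ord_PD,1)$. If some such $\ord_PD$ is odd then that corner is split. Otherwise we obtain a state, exactly as before. With the remaining probability $q^{-n-1}$ we have $\pi^2\mid f$, and replacing $y$ by $\pi y$ and dividing by $\pi^2$ gives a random equation again. Therefore
\[ \rho=\tfrac12(q-1)q^{-n-1}\Theta_0+q^{-2n-2}\big((q-1)\Theta_1+\rho\big), \]
and so $\rho=R_g(q)$.

(ii) If $p$ is odd then $f+h^2/4$ is a random form over $\Z_p$, and so $\rho_p(g)=R_g(p)$. If $p=2$ the same is true conditionally on the event $h\equiv0\pmod2$, which has probability $2^{-g-2}$. In characteristic $2$ we have $h=0$ in case (i) of Lemma~\ref{lem:forms}, and $h\ne0$ in case (ii). Hence
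\[ R_g(2)=2^{-n-2}\Theta_0(2)+2^{-g-2}\rho_2(g).\qedhere \]
\end{proof}

\appendix
\section{Solving the recurrence relations in genus $2$}\label{app}

We put $u=1/q$, $\alpha_m=\delta_0(m,0)$ and $\beta_m=\delta_1(m,0)$. We apply \eqref{rec} to the slopes in $(0,1]$ in increasing order. At the last slope $\lambda'=1$ the right hand side is $u^m$ times the coefficient of $z^m$ in $C_jG_j$. We denote this by $\alpha_m^*$ if $j=0$, and by $\beta_m^*$ if $j=1$.

For $m=2$ only the slopes $\frac12$ and $1$ matter. We have $\alpha_2=1-u+u\alpha_2^*$ with $\alpha_2^*=u\alpha_2$, and $\beta_2=\frac12(1-u)+u\beta_2^*$ with $\beta_2^*=\frac12(1-u)+u\beta_2$. Therefore
\[ \alpha_2=\frac1{1+u},\qquad\beta_2=\beta_2^*=\frac12. \]

It is convenient to write $\beta_4=\frac38+\eps_4$ and $\beta_6=\frac5{16}+\frac12\eps_4+\eps_6$, so that
\[ G_1=(1-z^2)^{-1/2}(1+\eps_4z^4+\eps_6z^6+\cdots). \]
Take a factor $(1-z^{2i})^{-1/2}$ for each closed point of odd degree $i$ on a curve over $\F_q$, and a factor $(1-z^i)^{-1}$ for each closed point of even degree $i$. Their product is the square root of the zeta function of the curve over $\F_{q^2}$, evaluated at $z^2$. Applying this to the affine line gives
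\[ C_1G_1\equiv(1-q^2z^2)^{-1/2}(1+q\eps_4z^4+q\eps_6z^6)\pmod{z^7}. \]
We expand $C_0G_0$ directly. With $\omega=1/(1-u+u^2)$, the results are
\begin{align*}
\alpha_4^*&=u^3\alpha_4+\tfrac12u^2(1-u)(1+\alpha_2^2),& \beta_4^*&=\tfrac38+u^3\eps_4,\\
\alpha_6^*&=u^5\alpha_6+u^3(1-u)\chi,& \beta_6^*&=\tfrac5{16}+\tfrac12u^3\eps_4+u^5\eps_6,
\end{align*}
where
\[ \chi=u\alpha_2\alpha_4+\tfrac16(1-2u)\alpha_2^3+\tfrac12\alpha_2+\tfrac13\omega. \]

The following table lists the slopes $\lambda'<1$ at which the terms of \eqref{rec} with $d\ge1$ do not vanish. The third column is the product of the factors $u^{\lfloor m/e\rfloor}$ from all earlier slopes. The last two columns give the contribution of the terms with $d\ge1$, divided by $1-u$.
\[ \renewcommand{\arraystretch}{1.25}
\begin{array}{cc|c|c|c}
m&\lambda'&\text{factor}&j=0&j=1\\ \hline
4&1/4&1&1&\frac12\\
 &1/2&u^2&\frac12(1+u)&1+\frac12u^2\alpha_2\\
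 &3/4&u^5&1&\frac12\\ \hline
6&1/6&1&1&\frac12\\
 &1/4&u^2&\frac12&\frac12\alpha_2\\
 &1/3&u^3&u\alpha_2&\frac12(1+u)\\
 &1/2&u^6&1+\frac12u^2\alpha_2+u^2\delta_1(4,\frac12)&\frac12\big(1+u+u^2\delta_0(4,\frac12)\big)\\
 &2/3&u^{10}&u\alpha_2&\frac12(1+u)\\
 &3/4&u^{12}&\frac12&\frac12u\alpha_2\\
 &5/6&u^{14}&1&\frac12
\end{array} \]
The slope $1$ contributes $u^{m(m-1)/2}\alpha_m^*$ or $u^{m(m-1)/2}\beta_m^*$. Solving for $m=4$ gives
\begin{align*}
\alpha_4&=\frac{1-u}{1-u^9}\Big(1+\tfrac12u^2+\tfrac12u^3+u^5+\tfrac12u^8(1+\alpha_2^2)\Big),\\
\eps_4&=\frac{(1-u)(1-2u+2u^2+2u^3-2u^4-2u^5+u^6)}{8(1+u)(1-u^9)},\\
\delta_0(4,\tfrac12)&=u-u^2+u^2\alpha_4^*,\qquad\delta_1(4,\tfrac12)=\tfrac12u-\tfrac18u^2+u^5\eps_4.
\end{align*}
Solving for $m=6$ gives
\begin{align*}
\frac{1-u^{20}}{1-u}\,\alpha_6&=1+\tfrac12u^2+u^6+\tfrac12u^{12}+u^{14}+(u^4+\tfrac12u^8+u^{11})\alpha_2+u^8\delta_1(4,\tfrac12)+u^{18}\chi,\\
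(1-u^{20})\,\eps_6&=\tfrac12(1-u)\Big(1+u^3+u^4+u^6+u^7+u^{10}+u^{11}+u^{14}\\
&\qquad+(u^2+u^{13})\alpha_2+u^8\delta_0(4,\tfrac12)\Big)-\tfrac5{16}(1-u^{15})-\tfrac12(1-u^{18})\eps_4.
\end{align*}
The functions appearing in Theorem~\ref{thm:main} for $g=2$ are then given by
\begin{align*}
u^3\Theta_0&=u^2(1+u)\alpha_6+u\alpha_4+(1-u)\big(\tfrac16\alpha_2^2+\tfrac12+\tfrac13\omega\big),\\
u^6\Theta_1&=\tfrac5{16}(1+u^6)+\tfrac3{16}(u^2+u^4)+\tfrac12u^3(1+u)(1+u^2)\eps_4+u^5(1+u)\eps_6.
\end{align*}
In particular $u^3\Theta_0=1+\frac12u^2-u^3+O(u^4)$ and $u^6\Theta_1=O(1)$, which gives the expansion in Corollary~\ref{cor:two}. At $q=2$ we find
\[ \alpha_4=\frac{5629}{9198},\qquad\eps_4=\frac{37}{1533},\qquad
\alpha_6=\frac{8571554227}{13797\,(2^{20}-1)},\qquad\eps_6=\frac{99001268}{4599\,(2^{20}-1)}, \]
and these give the stated value of $\rho_2(2)$.

\begin{remark}
The case $g=1$ provides a check. At $q=2$ the values above give $\Theta_0=4261/1022$ and $\Theta_1=30445/4088$. Theorem~\ref{thm:main} then yields $1-R_1(2)=1625/1752$ and $1-\rho_2(1)=23087/24528$. These are the two $2$-adic densities found in \cite{BCF}.
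\end{remark}

\end{document}
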